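\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{A Two-Sided Memory Law for Autoregressive Neural Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the memory of autoregressive neural quantum states from both sides, for arbitrary targets, at finite fidelity and including phases. The best infidelity attainable with a $K$-valued virtual bond lies between the largest of certain single-cut quantization errors and eight times their sum. The law shows that an area law does not control this memory in two dimensions. We construct a translation-invariant, unique gapped ground state of $n$ qubits whose amplitude mutual information is $O(\sqrt n)$, but whose Born distribution needs $\Theta(n)$ bits of memory in every ordering of the qubits, even at fidelity $2^{-c\sqrt n}$. A variant of depth $O(\sqrt{\log n})$ needs $\Omega(n/\log n)$ bits in every ordering and every product basis. Gapped chains, in contrast, need only $n^{o(1)}$ bits. The bounds use no complexity assumption, and they force the width of two-dimensional recurrent networks and the receptive field of masked convolutional networks to grow with the system.
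\end{abstract}

\maketitle

\textit{Introduction.}
Neural quantum states (NQS) replace the list of many-body amplitudes by a trainable network~\cite{carleo}. Autoregressive NQS (ARNN-NQS) generate the spins one at a time, which gives normalized amplitudes and independent samples~\cite{sharir,hibat}. Everything such a network knows about earlier spins must pass through its memory, or virtual bond. For matrix-product states (MPS) the analogous resource is well understood: discarded Schmidt weights at single cuts bound the optimal error from both sides~\cite{vc}. It is natural to ask which property of a state plays this role for ARNN-NQS, and whether an area law keeps the memory small.

Lu, Bharadwaj, Rathore, and Luo proved that an exact representation needs a virtual bond that grows at least as fast as the mutual information of the Born distribution across the middle cut~\cite{lu}. Qian and Wang~\cite{qian} raised the bound to the entropy $H$ of the distinct conditional states at a cut, which includes phases and extends the statistical complexity~\cite{crutchfield}. They also gave a finite-fidelity version for stabilizer states and matching networks for two stabilizer families. For a fixed basis and ordering, they found a state with linear $H$ and logarithmic entanglement, and this gap survives approximation. For general states, however, $H$ does not constrain approximation, because an arbitrarily small perturbation of a product state can make it extensive. For classical sources, Feng and Meng bounded the error of finite-state generators below by next-symbol quantization errors, and matched the resulting memory scaling for two-state hidden Markov models~\cite{feng}. Efficient representability has also been linked to the decay of conditional correlations~\cite{yang}, and quantum--classical memory separations are known for sequence tasks with external inputs~\cite{gao22,anschuetz}. These works leave open a general two-sided law at finite fidelity. They also leave open whether a local ground state can be costly in every ordering.

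In this work we settle both questions. Theorem~\ref{thm:law} gives upper and lower bounds on the optimal error in terms of the same single-cut quantity, for every state. Theorem~\ref{thm:volume} gives a gapped two-dimensional ground state for which the mutual-information bound is $O(\sqrt n)$ and the true memory is $\Theta(n)$, whatever the ordering. Theorem~\ref{thm:basis} removes the dependence on the local basis, at a logarithmic cost. All results are analytical.

\textit{Autoregressive neural quantum states.}
Fix a product basis and an ordering of $n$ sites. Logarithms are in base two.

\begin{definition}[Memory of an ARNN-NQS]
A $K$-state ARNN-NQS is a wavefunction
\begin{equation}
\psi_\theta(s)=\prod_{t=1}^n g_t(s_t|z_{t-1}),\qquad z_t=\tau_t(z_{t-1},s_t),
\end{equation}
where $z_0$ is fixed, $\sum_s|g_t(s|z)|^2=1$, and each virtual bond $z_t$ takes at most $K$ values. Its memory is $Q=\log K$ bits.
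\end{definition}

The maps $g_t$ and $\tau_t$ are arbitrary. The bond $z_t$ holds all data on the prefix that later steps can read, such as a hidden state or a key--value cache. A bond of $\gamma$ numbers with $\nu$ bits each has $Q=\nu\gamma$. Appendix~\ref{app:tools} treats continuous bonds under the Lipschitz assumption of Ref.~\cite{lu}.

Let $F^*(K)$ be the largest fidelity $|\braket{\psi|\psi_\theta}|^2$ of a $K$-state model with the target $\psi$. For the Born distribution $P=|\psi|^2$ alone, the figure of merit is the classical fidelity
\begin{equation}
F_{\rm cl}=\Big(\sum_s\sqrt{P(s)P_\theta(s)}\Big)^2\ \ge\ |\braket{\psi|\psi_\theta}|^2 .
\end{equation}
This is the same problem with the target $\sqrt P$. A memory lower bound in terms of $F_{\rm cl}$ holds for the full state too, even if a second, unrestricted network supplies the phases.

\textit{Quantization of conditional states.}
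Cut the sequence after site $t$. A prefix $a$ occurs with probability $p_a$ and leaves the suffix in a normalized state $\phi_a$. The family $\{p_a,\phi_a\}$ is the projected ensemble~\cite{cotler}.

\begin{definition}[Quantization error]
The $K$-point quantization error at cut $t$ is
\begin{equation}
\Delta_t(K)=1-\max_{\chi_1,\dots,\chi_K}\sum_a p_a\max_{z}|\braket{\chi_z|\phi_a}|^2,
\end{equation}
where the $\chi_z$ are unit vectors on the suffix.
\end{definition}

An MPS only needs $K$ vectors whose span approximately contains the $\phi_a$. An ARNN-NQS needs each $\phi_a$ to be close to one of the $K$ vectors. This difference is the only essential one.

\begin{theorem}[Two-sided memory law]\label{thm:law}
For every state, product basis, ordering and $K\ge1$,
\begin{equation}\label{eq:law}
\max_{0<t<n}\Delta_t(K)\ \le\ 1-F^*(K)\ \le\ 8\sum_{t=1}^{n-1}\Delta_t(K).
\end{equation}
\end{theorem}

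The lower bound follows from the Cauchy--Schwarz inequality. The difficulty in the upper bound is that optimal codebooks at different cuts need not fit a common update rule. We represent each codebook cell by a random prefix in it. The resulting model has a mean wavefunction equal to a product of orthogonal projections applied to $\psi$, so the quantum union bound~\cite{gao15,kmw} controls the error. The proof is in Appendix~\ref{app:law}, together with examples showing that each side of Eq.~\eqref{eq:law} can give the correct order.

Let $R(\epsilon)$ be the least $\log K$ with $\Delta_t(K)\le\epsilon$ at all cuts. The least memory $Q^*(\epsilon)$ that achieves infidelity $\epsilon$ then obeys
\begin{equation}
R(\epsilon)\le Q^*(\epsilon)\le R(\epsilon/8n).
\end{equation}
At $\epsilon=0$ both sides count distinct conditional states, which recovers the exact bounds of Refs.~\cite{lu,qian}. The upper bound concerns memory only. Its update maps are tables, and need not be small or trainable networks.

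\textit{Stabilizer states and gapped chains.}
Two consequences are derived in Appendix~\ref{app:tools}. First, a stabilizer state with entanglement entropy $S_t$ at cut $t$ has $1-\Delta_t(K)=\min\{1,K2^{-S_t}\}$ in the computational basis. Its optimal memory at fidelity $F$ therefore lies between $\max_tS_t-\log(1/F)$ and $\max_tS_t$. For its Born distribution, $S_t$ is replaced by the mutual information $\mathcal I_t$ across the cut. The mutual-information law is thus tight for the stabilizer benchmarks of Ref.~\cite{lu}.

Second, an MPS of bond dimension $D$ satisfies, in every product basis,
\begin{equation}\label{eq:mps}
Q^*(\epsilon)\le D\log(72n/\epsilon).
\end{equation}
The unique ground state of a local chain with constant gap and constant local dimension is approximated to error $1/\mathrm{poly}(n)$ by an MPS with $D=n^{o(1)}$~\cite{aklv}. It therefore needs only $n^{o(1)}$ bits at that accuracy. We now show that two dimensions behave differently.

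\textit{Volume-law memory for a gapped ground state.}
Let $L\ge4$ be even. Each cell $(i,j)$ of the torus $\mathbb Z_L\times\mathbb Z_{2L}$ holds six qubits $m,u,v,e,f,w$, so that $n=12L^2$. Prepare $m,u,v$ in $\ket+$ and $e,f,w$ in $\ket0$, and apply these gates.
\begin{enumerate}
\item A controlled-controlled-$Z$ gate on $m,u,v$ in each cell.
\item CNOTs from $u_{ij}$ and $u_{i,j+1}$ to $e_{ij}$, and from $v_{ij}$ and $v_{i+1,j}$ to $f_{ij}$.
\item Hadamard gates on all $u$ and $v$.
\item CNOTs from the other five qubits of each cell to $w$.
\end{enumerate}
Write the result as $\ket{\Psi_L}=\mathcal U\ket{0}^{\otimes n}$. The circuit $\mathcal U$ is local and has constant depth, so $\Psi_L$ obeys an area law. It is the unique ground state of $\sum_q\mathcal U\ket1\!\bra1_q\mathcal U^\dagger$, a commuting, finite-range, translation-invariant Hamiltonian with gap one.

\begin{theorem}[Volume-law memory in every ordering]\label{thm:volume}
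For every ordering of the $n$ qubits, an ARNN-NQS that has classical fidelity $F$ with $\Psi_L$ in the computational basis has
\begin{equation}\label{eq:volume}
Q\ \ge\ \frac{L^2}{36}-6L-(L+1)\log\frac2F .
\end{equation}
In contrast, $\mathcal I_t\le6L+1$ at every cut of every ordering that finishes one cell before starting another.
\end{theorem}

Thus every fidelity $F\ge2^{-L/72}$ requires $\Omega(n)$ bits. This is the largest possible order, since $n$ bits store the whole prefix. The range of fidelities is also optimal up to the constant in the exponent, because one bit of memory achieves $F_{\rm cl}\ge2^{-6L}$. We have not optimized the constants.

The mechanism is as follows. The rows and columns act as measurement-based wires~\cite{rb}. After measurement, the rows hide a vector $x\in\Ft^L$, and each column reports one linear equation for $x$, with coefficients $m_{ij}$. Only $O(L)$ hidden bits couple the cells, so the mutual information is small. A network that does not know $x$ must instead remember the equations, which take $\Theta(L^2)$ bits. The same tension underlies Raz's memory bound for parity learning~\cite{raz}, though we do not use that theorem. The proof in Appendices~\ref{app:state} and~\ref{app:order} detects the equations through a moment of the projected ensemble of order $L+1$. Entanglement depends only on the first moment.

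Theorem~\ref{thm:volume} constrains standard architectures at any fixed fidelity. A one-dimensional recurrent network of width $n_d$ needs $\nu n_d=\Omega(n)$. A two-dimensional recurrent network~\cite{hibat} passes $O(L)$ hidden vectors across a cut, so it needs $\nu n_d=\Omega(L)$. A masked convolutional network~\cite{sharir} whose receptive field spans $\ell$ rows reads $O(\ell L)$ prefix bits, so it needs $\ell=\Omega(L)$, whatever its channel number and precision. Ref.~\cite{lu} lists these last two architectures as directions for future analysis. A Transformer with a full cache is not excluded, but its cache cannot be compressed to $o(n)$ bits.

\textit{Changing the local basis.}
Local rotations can simplify a Born distribution. A redundant encoding of each cell removes this option.

\begin{theorem}[Every basis and every ordering]\label{thm:basis}
For all large even $L$ there is a state $\Xi_L$ of $n=\Theta(L^2\log L)$ qubits with the following properties.
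\begin{enumerate}
\item A local two-dimensional circuit of depth $O(\sqrt{\log n})$ prepares it. Its entanglement entropy is $O(L)$ at every cut of a row-by-row ordering of the cells.
\item In every product basis and every ordering of the qubits, an ARNN-NQS with $F_{\rm cl}\ge1/n$ has $Q=\Omega(L^2)=\Omega(n/\log n)$.
\end{enumerate}
\end{theorem}

The encoding uses codewords that every product measurement tells apart. Any choice of basis therefore measures the original cell variables, up to a small error. The proof is in Appendix~\ref{app:basis}.

\textit{Conclusion.}
The quantization errors of the projected ensemble govern the memory of ARNN-NQS in the same way that discarded weights govern the bond dimension of MPS. They reduce to entanglement and mutual information for stabilizer states, but can demand volume-law memory for a gapped area-law state.

Our hard states are engineered, and we do not know whether generic two-dimensional ground states behave in the same way. It also remains open whether Theorem~\ref{thm:basis} holds at constant depth, and how many parameters are needed to attain the optimal memory.

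\clearpage
\onecolumngrid
\appendix
\setcounter{secnumdepth}{2}
\begin{center}\textbf{Supplementary Material}\end{center}

\section{Proof of the Two-Sided Memory Law}\label{app:law}

Throughout, sums over prefixes run over those with $p_a>0$.

\subsection{Lower bound}

At cut $t$, a $K$-state model has the form $\psi_\theta(a,b)=\alpha(a)\chi_{z(a)}(b)$, where $\alpha$ and the $\chi_z$ are unit vectors. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:onecut}
|\braket{\psi|\psi_\theta}|^2\le\sum_ap_a|\braket{\chi_{z(a)}|\phi_a}|^2\le1-\Delta_t(K).
\end{equation}
This uses only the form of the model at one cut. Applied to $\sqrt P$ and $\sqrt{P_\theta}$, it bounds $F_{\rm cl}$ whenever the conditional distribution $P_\theta(b|a)$ depends on $a$ through a $K$-valued variable.

\subsection{Upper bound}

\paragraph{Cells and phases.}
At each cut $0<t<n$, fix an optimal codebook and let $c_t(a)$ label a codeword closest to $\phi_a$. We identify a label $z$ with its cell of prefixes, discard empty cells, and put $p_z=\sum_{a\in z}p_a$. Choose the phase of $\phi_a$ so that $\braket{\chi_{c_t(a)}|\phi_a}\ge0$, and define phases $\omega_a$ by
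\begin{equation}
\psi=\sum_a\sqrt{p_a}\,\omega_a\ket a\otimes\phi_a .
\end{equation}
At $t=0$ and $t=n$ use a single cell. For the empty prefix take $\omega=1$. For a full string $s$ take $\phi_s=1$, so that $\omega_s$ is the phase of $\psi(s)$. Define
\begin{equation}
g(s|a)=\sqrt{p_{as}/p_a}\;\omega_{as}/\omega_a ,
\end{equation}
with $g(s|a)=0$ if $p_{as}=0$. Then $\sum_s|g(s|a)|^2=1$.

\paragraph{Projections.}
For $0\le t<n$ and each cell $z$ at cut $t$, let
\begin{equation}
\ket{E_z}=\sum_{a\in z}\sqrt{p_a/p_z}\;\omega_a\ket a,\qquad \Pi_t=\sum_z\ket{E_z}\!\bra{E_z}\otimes\mathbb 1 .
\end{equation}
The $\ket{E_z}$ are orthonormal, so $\Pi_t$ is an orthogonal projection, and $\Pi_0=\mathbb 1$. We have $(\bra{E_z}\otimes\mathbb 1)\psi=\sqrt{p_z}\,\bar\phi_z$, where $\bar\phi_z=\sum_{a\in z}(p_a/p_z)\phi_a$. For $0<t<n$, Jensen's inequality and the fact that the overlaps lie in $[0,1]$ give
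\begin{equation}
\|\Pi_t\psi\|^2\ge\sum_zp_z\braket{\chi_z|\bar\phi_z}^2\ge\Big(\sum_ap_a\braket{\chi_{c_t(a)}|\phi_a}\Big)^2\ge\big(1-\Delta_t(K)\big)^2 .
\end{equation}
Hence $\epsilon_t:=\|(\mathbb 1-\Pi_t)\psi\|^2\le2\Delta_t(K)$.

\paragraph{A random model.}
Independently for every cut $t<n$ and cell $z$, draw a representative $\hat a_{t,z}\in z$ with probabilities $p_a/p_z$. Set
\begin{equation}
g_{t+1}(s|z)=g(s|\hat a_{t,z}),\qquad \tau_{t+1}(z,s)=c_{t+1}(\hat a_{t,z}s).
\end{equation}
The transition is arbitrary when the amplitude vanishes. Each draw defines a normalized $K$-state ARNN-NQS $\psi_\theta$.

\begin{lemma}\label{lem:mean}
$\mathbb E\,\psi_\theta=\Pi_1\Pi_2\cdots\Pi_{n-1}\psi$.
\end{lemma}

\begin{proof}
Let $\mu_{t,z}$ be the mean suffix vector that the model generates from bond value $z$ at cut $t$, with $\mu_{n,z}=1$. Draws at different cuts are independent, so
\begin{equation}
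\mu_{t,z}=\sum_{a\in z}\frac{p_a}{p_z}\sum_sg(s|a)\ket s\otimes\mu_{t+1,c_{t+1}(as)} .
\end{equation}
Define
\begin{equation}
v_t=\sum_a\sqrt{p_a}\,\omega_a\ket a\otimes\mu_{t,c_t(a)}=\sum_z\sqrt{p_z}\ket{E_z}\otimes\mu_{t,z},
\end{equation}
where $a$ has length $t$. Then $v_n=\psi$ and $v_0=\mathbb E\,\psi_\theta$. For a cell $z$ at cut $t$,
\begin{equation}
(\bra{E_z}\otimes\mathbb 1)v_{t+1}=\sum_{a\in z}\sqrt{\frac{p_a}{p_z}}\sum_s\sqrt{p_{as}}\,\frac{\omega_{as}}{\omega_a}\ket s\otimes\mu_{t+1,c_{t+1}(as)}=\sqrt{p_z}\,\mu_{t,z}.
\end{equation}
Thus $v_t=\Pi_tv_{t+1}$, and the claim follows.
\end{proof}

\paragraph{Adding the errors.}
We use the telescoping argument behind the quantum union bound~\cite{gao15,kmw}. Since $v_t=\Pi_tv_{t+1}$,
\begin{equation}
\psi-v_1=\sum_{t=1}^{n-1}(\mathbb 1-\Pi_t)v_{t+1},\qquad \sum_{t=1}^{n-1}\|(\mathbb 1-\Pi_t)v_{t+1}\|^2=1-\|v_1\|^2 .
\end{equation}
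Put $\vartheta=|\braket{\psi|v_1}|\le\|v_1\|$ and $\epsilon=\sum_t\epsilon_t$. Then
\begin{equation}
1-\vartheta\le\sum_t\sqrt{\epsilon_t}\,\|(\mathbb 1-\Pi_t)v_{t+1}\|\le\sqrt{\epsilon(1-\vartheta^2)}\le\sqrt{2\epsilon(1-\vartheta)} .
\end{equation}
Hence $1-\vartheta\le2\epsilon$, and $1-\vartheta^2\le4\epsilon\le8\sum_t\Delta_t(K)$. By Lemma~\ref{lem:mean}, some draw has $|\braket{\psi|\psi_\theta}|\ge\vartheta$. This proves Theorem~\ref{thm:law}. \qed

\subsection{Sharpness}

Take $K=1$ and $n/2$ consecutive copies of $\sqrt{1-\delta}\ket{00}+\sqrt\delta\ket{11}$, with $\delta\le1/2$. The error $\Delta_t(1)$ equals $\delta$ at cuts inside a pair and vanishes elsewhere. One-state models are product states, so $F^*(1)=(1-\delta)^{n/2}$. For $n=2$ the lower bound in Eq.~\eqref{eq:law} is an equality. For $n\delta\ll1$ the infidelity is asymptotic to $\sum_t\Delta_t(1)$, so the sum cannot be replaced by the maximum.

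\section{Single-Cut Estimates}\label{app:tools}

Fix a cut and write $G_K=1-\Delta_t(K)$. For a distribution $P$, the symbol $G_K(P)$ refers to the state $\sqrt P$.

\subsection{Moments and conditioning}

\begin{lemma}[Moment bound]\label{lem:moment}
For an integer $k\ge1$, let $\rho^{(k)}=\sum_ap_a(\ket{\phi_a}\!\bra{\phi_a})^{\otimes k}$. Then
\begin{equation}
G_K\le\big(K\|\rho^{(k)}\|\big)^{1/k},\qquad \|\rho^{(k)}\|\le\max_a\sum_{a'}p_{a'}|\braket{\phi_a|\phi_{a'}}|^k .
\end{equation}
\end{lemma}

\begin{proof}
For any codebook, Jensen's inequality gives
\begin{equation}
\Big(\sum_ap_a\max_z|\braket{\chi_z|\phi_a}|^2\Big)^k\le\sum_z\sum_ap_a|\braket{\chi_z|\phi_a}|^{2k}=\sum_z\bra{\chi_z}^{\otimes k}\rho^{(k)}\ket{\chi_z}^{\otimes k}\le K\|\rho^{(k)}\| .
\end{equation}
The nonzero eigenvalues of $\rho^{(k)}$ are those of the matrix with entries $\braket{\phi_a|\phi_{a'}}^kp_{a'}$. They are bounded by its largest absolute row sum.
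\end{proof}

\begin{lemma}[Revealing data]\label{lem:reveal}
Let $\mathcal D=(\mathcal D_A(a),\mathcal D_B(b))$ consist of a function of the prefix and a function of the suffix. Then $G_K(P)\le\sum_{\mathcal D}P(\mathcal D)\,G_K(P(\cdot|\mathcal D))$.
\end{lemma}

\begin{proof}
Let $\psi_a=\sqrt{P(a,\cdot)}$, and let $R_\beta$ project onto the suffixes with $\mathcal D_B=\beta$. Let $\chi_z^\beta$ be the normalization of $R_\beta\chi_z$, or any unit vector if $R_\beta\chi_z=0$. Since $\sum_\beta\|R_\beta\chi_z\|^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\max_z|\braket{\chi_z|\psi_a}|^2\le\sum_\beta\max_z|\braket{\chi_z^\beta|R_\beta\psi_a}|^2 .
\end{equation}
Sum over $a$ and group the terms by $\mathcal D$. Each group is at most $P(\mathcal D)\,G_K(P(\cdot|\mathcal D))$.
\end{proof}

\subsection{Stabilizer states and matrix-product states}

Measuring a prefix of a stabilizer state in the computational basis leaves stabilizer states whose groups agree up to signs. Any two of them are equal up to a phase or orthogonal. Their mixture is the reduced state, which is maximally mixed on a space of dimension $2^{S_t}$. There are therefore $2^{S_t}$ distinct conditional states, all equally likely. Lemma~\ref{lem:moment} with $k=1$ gives $G_K\le K2^{-S_t}$, and using the conditional states as codewords attains $\min\{1,K2^{-S_t}\}$.

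The state $\sqrt P$ is uniform on an affine subspace, so it is also a stabilizer state. Its distinct conditional states have disjoint supports, so its entanglement entropy is $\mathcal I_t$.

For an MPS of bond dimension $D$, the conditional states at a cut lie in a space of dimension at most $D$. Its unit sphere has a $\delta$-net of at most $(3/\delta)^{2D}$ points, for $0<\delta\le1$. Used as a codebook, this net has error at most $\delta^2$. Taking $\delta^2=\epsilon/8n$ in Theorem~\ref{thm:law} gives Eq.~\eqref{eq:mps}.

\subsection{Continuous virtual bonds}

Suppose, as in Ref.~\cite{lu}, that the bond lies in a ball of radius $\mathcal R$ in $\mathbb R^\gamma$ and that $\|P_\theta(\cdot|z)-P_\theta(\cdot|z')\|_1\le L_{\rm Lip}\|z-z'\|_2$. Let the model have classical fidelity $F$. At one cut, round the bond to a net of radius $F/(4L_{\rm Lip})$, which needs at most $(1+8\mathcal RL_{\rm Lip}/F)^\gamma$ points.

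Since $\|\sqrt P-\sqrt{P'}\|_2^2\le\|P-P'\|_1$, the vector $\sqrt{P_\theta}$ moves by at most $\sqrt F/2$. The rounded model thus has classical fidelity at least $F/4$, and Eq.~\eqref{eq:onecut} applies to it. Consequently Eq.~\eqref{eq:volume} holds with $Q$ replaced by $\gamma\log(1+8\mathcal RL_{\rm Lip}/F)$, and with $F/4$ in place of $F$ on its right-hand side.

\section{Born Distribution of the Lattice State}\label{app:state}

Let $N=2L^2$ be the number of cells. Let $\Phi_L$ be the state of the five qubits $m,u,v,e,f$ per cell after the first three steps of the circuit. We call $\sigma_c=(m_c,u_c,v_c,e_c,f_c)\in\Ft^5$ the symbol of cell $c$. From now on $P=|\Phi_L|^2$, and bit arithmetic is over $\Ft$.

Writing $X_{ij}$ and $Y_{ij}$ for the values of $u_{ij}$ and $v_{ij}$ before the Hadamard gates, we have
\begin{equation}\label{eq:amp}
\Phi_L(\sigma)=2^{-5N/2}\sum_{X,Y}(-1)^{\sum_{ij}(m_{ij}X_{ij}Y_{ij}+u_{ij}X_{ij}+v_{ij}Y_{ij})} .
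\end{equation}
The sum is restricted by $X_{ij}+X_{i,j+1}=e_{ij}$ and $Y_{ij}+Y_{i+1,j}=f_{ij}$. Call $(e,f)$ admissible if these equations are solvable. The solutions are then $X_{ij}=x_i+\xi_{ij}$ and $Y_{ij}=y_j+\eta_{ij}$, with $x\in\Ft^L$ and $y\in\Ft^{2L}$ free. The offsets $\xi$ and $\eta$ are fixed functions of $e$ and $f$.

\begin{lemma}\label{lem:born}
Let $M=(m_{ij})$, an $L\times2L$ matrix.
\begin{enumerate}
\item Under $P$, the matrix $M$ is uniformly distributed.
\item $P(\sigma)\le2^{6L}\,32^{-N}$ for all $\sigma$.
\item Suppose that $(e,f)$ is admissible and $\rk M=L$. Then $P(\sigma)=2^{4L}\,32^{-N}$ if some $x\in\Ft^L$ solves
\begin{equation}\label{eq:columns}
\sum_i\big[m_{ij}(x_i+\xi_{ij})+v_{ij}\big]=0\qquad\text{for all }j,
\end{equation}
and $P(\sigma)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The $m$ qubits start in $\ket+$ and meet only diagonal gates, which proves the first claim. The sum in Eq.~\eqref{eq:amp} has at most $2^{3L}$ terms, which proves the second.

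The exponent in Eq.~\eqref{eq:amp} is affine in $y$, and the coefficient of $y_j$ is the left-hand side of Eq.~\eqref{eq:columns}. The sum over $y$ is therefore $\pm2^{2L}$ if $x$ solves these equations, and zero otherwise. If $\rk M=L$, at most one $x$ solves them.
\end{proof}

\section{Memory Lower Bound in Every Ordering}\label{app:order}

We prove a statement that covers both Theorem~\ref{thm:volume} and Theorem~\ref{thm:basis}.

\subsection{Encoded distributions}

An \emph{encoding} assigns to each cell $c$ a block of bits and $32$ distributions $q_{c,\sigma}$ on that block, with pairwise disjoint supports. The encoded distribution is
\begin{equation}
\widetilde P(s)=\sum_\sigma P(\sigma)\prod_cq_{c,\sigma_c}(s_c).
\end{equation}
The string $s_c$ determines the symbol $\sigma_c$. Let $\bar q_c=\frac1{32}\sum_\sigma q_{c,\sigma}$. Lemma~\ref{lem:born} gives the pointwise bound
\begin{equation}\label{eq:dominate}
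\widetilde P\le2^{6L}\prod_c\bar q_c .
\end{equation}

Call the encoding \emph{$\lambda$-linked}, for $\lambda<1$, if the following holds for every cell and every split of its block into two nonempty parts: $\bar q_c$ has classical fidelity at most $\lambda$ with each distribution that is a product across the split. Equivalently, the nonnegative matrix $\sqrt{\bar q_c}$ defined by the split has squared operator norm at most $\lambda$.

\begin{proposition}\label{prop:main}
For a $\lambda$-linked encoding and any ordering of its bits, there is a cut at which, for all $K$,
\begin{equation}
G_K(\widetilde P)\le\max\Big\{K\,2^{6L}\lambda^{L^2/36},\ \ 2^{1-L/4}+\big(K\,2^{1-L^2/36}\big)^{1/(L+1)}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Call a block \emph{touched} if the prefix contains at least one of its bits. Take the first cut with exactly $L^2/4$ touched blocks. Let $\mathcal S$ be the set of cells whose blocks lie wholly in the prefix, and $\mathcal T$ the set whose blocks are split. Then $|\mathcal S|+|\mathcal T|=L^2/4$.

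\emph{Case 1: $|\mathcal T|\ge L^2/36$.}
View $\sqrt{\widetilde P}$ as a matrix indexed by prefixes and suffixes. Its squared operator norm is $\|\rho^{(1)}\|$. The operator norm is monotone on entrywise nonnegative matrices and multiplicative under tensor products. Equation~\eqref{eq:dominate} therefore gives $\|\rho^{(1)}\|\le2^{6L}\lambda^{|\mathcal T|}$. Lemma~\ref{lem:moment} with $k=1$ yields the first bound.

\emph{Case 2: $|\mathcal T|<L^2/36$, so that $|\mathcal S|>2L^2/9$.}
Tile the lattice by eight squares of side $L/2$. For one of them, with rows $I$ and columns $J$, the set $U=\mathcal S\cap(I\times J)$ has $|U|\ge L^2/36$.

Call a column \emph{closed} if all its blocks are touched, and \emph{open} otherwise. The set $C$ of closed columns has $|C|\le L/4$. In each open column, choose one untouched cell and call it the \emph{output cell}. We reveal the following data $\mathcal D$.
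\begin{itemize}
\item For each cell in $U$, all bits of its symbol except $m$.
\item For each output cell, all bits of its symbol except $v$.
\item For each other cell, the whole string in its block.
\end{itemize}
The first item is a function of the prefix and the second is a function of the suffix. The third is a list of individual bits. Lemma~\ref{lem:reveal} therefore applies. The unrevealed symbol bits are $\alpha=(m_c)_{c\in U}$, on the prefix side, and the $v$ bits $o=(o_j)_{j\notin C}$ of the output cells, on the suffix side. We extend $\alpha$ by zeros to a matrix on $I\times J$.

\emph{Good data.}
The submatrices $M_{\mathbb Z_L,J^c}$ and $M_{I^c,C}$ avoid $U$, so $\mathcal D$ determines them. Call $\mathcal D$ good if
\begin{equation}\label{eq:good}
\rk M_{\mathbb Z_L,J^c}=L,\qquad \rk M_{I^c,C}=|C| .
\end{equation}
Their sizes are $L\times3L/2$ and $L/2\times|C|$. A uniform $p\times q$ binary matrix with $p\le q$ has rank below $p$ with probability at most $2^{p-q}$, by a union bound over combinations of its rows. Thus $\mathcal D$ fails to be good with probability at most $2^{-L/2}+2^{-L/4}\le2^{1-L/4}$.

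\emph{Conditional distribution.}
Fix good data of positive probability. Then $\rk M=L$ for every $\alpha$. By Lemma~\ref{lem:born}, the pair $(\alpha,o)$ is uniform on the pairs for which Eq.~\eqref{eq:columns} is solvable. Write those equations as
\begin{equation}
\ell_j(\alpha,x)=0\quad(j\in C),\qquad \ell_j(\alpha,x)=o_j\quad(j\notin C).
\end{equation}
Here $\ell_j(\alpha,x)$ is affine in $x$, with linear part $\sum_im_{ij}x_i$. It depends on $\alpha$ only for $j\in J$, through the term $\sum_{i\in I}\alpha_{ij}(x_i+\xi_{ij})$.

Let $\mathcal X_\alpha$ be the set of $x$ that solve the equations of the closed columns. By the second condition in Eq.~\eqref{eq:good}, each value of $x_I$ extends to exactly $2^{L/2-|C|}$ elements of $\mathcal X_\alpha$. Hence $|\mathcal X_\alpha|=2^{L-|C|}$, and $x_I$ is uniform when $x$ is uniform on $\mathcal X_\alpha$. The values of $o$ compatible with $\alpha$ form the set
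\begin{equation}
\Omega_\alpha=\big\{(\ell_j(\alpha,x))_{j\notin C}:x\in\mathcal X_\alpha\big\}.
\end{equation}

Suppose that $x\in\mathcal X_\alpha$ and $x'\in\mathcal X_{\alpha'}$ produce the same $o$. Then $\ell_j(\alpha,x)=\ell_j(\alpha',x')$ for every column, open or closed. The columns in $J^c$ force $x=x'$, by the first condition in Eq.~\eqref{eq:good}. Taking $\alpha'=\alpha$ shows that $|\Omega_\alpha|=2^{L-|C|}$ for all $\alpha$. Therefore $\alpha$ is uniform on $\Ft^U$.

For general $\alpha'$, put $d=\alpha+\alpha'$. The columns in $J$ force
\begin{equation}
\sum_{i\in I}d_{ij}(x_i+\xi_{ij})=0\qquad\text{for all }j\in J .
\end{equation}
At most a fraction $2^{-\rk d}$ of the values of $x_I$ satisfy this affine system. Hence
\begin{equation}\label{eq:overlap}
\frac{|\Omega_\alpha\cap\Omega_{\alpha'}|}{|\Omega_\alpha|}\le2^{-\rk(\alpha+\alpha')} .
\end{equation}

\emph{Moment of order $L+1$.}
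Given $\mathcal D$ and the prefix, the suffix is obtained by drawing $o$ uniformly from $\Omega_\alpha$ and encoding the output cells. Distinct values of $o$ give disjoint supports. The left-hand side of Eq.~\eqref{eq:overlap} is therefore the overlap of the two conditional states of $\sqrt{\widetilde P(\cdot|\mathcal D)}$.

A matrix of size $L/2\times L/2$ and rank $r$ is a product of an $L/2\times r$ matrix and an $r\times L/2$ matrix, so there are at most $2^{rL}$ of them. Lemma~\ref{lem:moment} gives
\begin{equation}
\|\rho^{(L+1)}\|\le2^{-|U|}\sum_{d\in\Ft^U}2^{-(L+1)\rk d}\le2^{-|U|}\sum_{r\ge0}2^{rL-(L+1)r}=2^{1-|U|} .
\end{equation}
Thus $G_K(\widetilde P(\cdot|\mathcal D))\le(K2^{1-L^2/36})^{1/(L+1)}$ for good data. For other data we use $G_K\le1$. Lemma~\ref{lem:reveal} yields the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:volume}}

The Born distribution of $\Psi_L$ is the encoding of $P$ that appends a parity bit to each symbol. Here $\bar q_c$ is uniform on the six-bit strings of even weight. Across any split, $\sqrt{\bar q_c}$ has two equal Schmidt coefficients, one for each parity of the first part. The encoding is therefore $\frac12$-linked.

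Put $Z=K2^{6L-L^2/36}$. Since $\min\{1,Z\}\le Z^{1/(L+1)}$, Proposition~\ref{prop:main} and Eq.~\eqref{eq:onecut} give
\begin{equation}
F\le2^{1-L/4}+Z^{1/(L+1)} .
\end{equation}
If $F\ge2^{2-L/4}$, then $Z\ge(F/2)^{L+1}$, which is Eq.~\eqref{eq:volume}. For smaller $F$, the right-hand side of Eq.~\eqref{eq:volume} is negative and there is nothing to prove.

Now take an ordering that finishes one cell before starting another. Let $\bar q=\prod_c\bar q_c$, with marginals $\bar q_A$ and $\bar q_B$ on the two sides of a cut. At most one block is split, so $\bar q\le2\,\bar q_A\otimes\bar q_B$. Mutual information is the least relative entropy to a product distribution, so Eq.~\eqref{eq:dominate} gives
\begin{equation}
\mathcal I_t\le D(\widetilde P\,\|\,\bar q_A\otimes\bar q_B)\le6L+1 .
\end{equation}
This completes the proof. \qed

In such an ordering, a model that stores only the running parity of the current cell generates $\bar q$. Equation~\eqref{eq:dominate} gives $\sum_s\sqrt{\widetilde P(s)\bar q(s)}\ge2^{-3L}$. This is the one-bit model with $F_{\rm cl}\ge2^{-6L}$ mentioned in the main text.

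\section{Memory Lower Bound in Every Product Basis}\label{app:basis}

\subsection{Codewords distinguished by every product measurement}

For twelve-qubit vectors $\zeta_\sigma$, indexed by $\sigma\in\Ft^5$, and a product basis $B$, write $\pi^B_\sigma(s)=|\braket{s_B|\zeta_\sigma}|^2$.

\begin{lemma}\label{lem:gadget}
There are $32$ orthonormal twelve-qubit states $\zeta_\sigma$ and a constant $0<\beta<1$ such that, for all product bases $B$ and $B'$:
\begin{enumerate}
\item[(a)] $\sum_s\sqrt{\pi^B_\sigma(s)\pi^B_{\sigma'}(s)}\le\beta$ whenever $\sigma\ne\sigma'$.
\item[(b)] Across any split of the twelve qubits into two nonempty parts, $\frac1{32}\sum_\sigma\pi^B_\sigma$ has classical fidelity at most $\beta$ with every product distribution.
\item[(c)] Across its two factors, $\frac1{32}\sum_\sigma\pi^B_\sigma\otimes\pi^{B'}_\sigma$ has classical fidelity at most $\beta$ with every product distribution.
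\end{enumerate}
\end{lemma}

\begin{proof}
Regard a $32$-tuple of vectors, not necessarily orthonormal, as a point of a real vector space of dimension $2\cdot32\cdot4096$. Call the tuple \emph{bad for $B$} in either of two cases: the $32\times4096$ table $\pi^B$ has rank below $32$, or the sum of its rows has rank at most one as a matrix across some split.

Real $p\times q$ matrices of rank at most $k$ form a set of codimension $(p-k)(q-k)$. The first condition on the table thus has codimension $4065$. Summing rows is a surjective linear map, so the second has codimension at least $2047$. The table fixes the tuple up to $32\cdot4096$ phases. The tuples that are bad for a fixed $B$ therefore form a semialgebraic set of codimension at least $2047$.

The tuples that are bad for some basis are the image of this set times $U(2)^{12}$ under a polynomial map. Such maps do not increase semialgebraic dimension~\cite{bcr}, so the image has codimension at least $2047-48=1999$. Orthonormal tuples form a manifold of codimension $32^2=1024$. Hence some orthonormal tuple is bad for no basis.

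For this tuple the $\pi^B_\sigma$ are linearly independent, and in particular distinct. The mixture in (b) is not a product. The mixture in (c) is the matrix $\frac1{32}(\pi^B)^{\mathsf T}\pi^{B'}$, which has rank $32$, so it is not a product either. All the overlaps and fidelities in the statement are therefore below one. They are continuous on the compact set of bases and product distributions, which gives a uniform $\beta<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basis}}

\paragraph{The state.}
Choose $r=\Theta(\log L)$ so that $\kappa:=31\beta^r$ satisfies $8N\sqrt\kappa\le L^{-2}$. Define the isometry $V\ket\sigma=\zeta_\sigma^{\otimes r}$, and let
\begin{equation}
\Xi_L=V^{\otimes N}\Phi_L,\qquad n=12rN .
\end{equation}
Each cell now has a block of $r$ sub-blocks of twelve qubits. Place the block on a square patch of side $O(\sqrt r)$.

Routing the gates that prepare $\Phi_L$ takes depth $O(\sqrt r)$. To apply $V$, copy $\sigma$ to all sub-blocks with CNOTs along the rows and columns of the patch, again in depth $O(\sqrt r)$. Then apply in each sub-block a fixed unitary that maps $\ket\sigma\ket{0}^{\otimes7}$ to $\zeta_\sigma$.

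The isometries do not change the entanglement between sets of whole cells. A cut inside a block adds at most $12r$. The area law for $\Phi_L$ thus gives entropy $O(L)$ at all row-by-row cuts, proving the first part.

\paragraph{Removing interference.}
Fix any product basis. Let $\pi_{c,\sigma}$ be the Born distribution of $\zeta_\sigma^{\otimes r}$ on block $c$. By Lemma~\ref{lem:gadget}(a), these distributions have pairwise overlaps at most $\beta^r$. Partition the block strings into sets $\mathcal B_{c,\sigma}$ by maximum likelihood. The mass of $\pi_{c,\sigma}$ outside $\mathcal B_{c,\sigma}$ is at most
\begin{equation}
\sum_{\sigma'\ne\sigma}\sum_s\min\{\pi_{c,\sigma}(s),\pi_{c,\sigma'}(s)\}\le\kappa .
\end{equation}
Let $V'_c\ket\sigma$ be the normalized projection of $\zeta_\sigma^{\otimes r}$ onto $\mathcal B_{c,\sigma}$. Then $V'_c$ is an isometry and $\|(V-V'_c)\ket\sigma\|^2\le2\kappa$. Summing over the $32$ symbols gives $\|V-V'_c\|\le8\sqrt\kappa$. The state $\Xi'=\big(\bigotimes_cV'_c\big)\Phi_L$ therefore satisfies
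\begin{equation}\label{eq:close}
\|\Xi_L-\Xi'\|\le8N\sqrt\kappa\le L^{-2} .
\end{equation}
The codewords $V'_c\ket\sigma$ have disjoint supports in the chosen basis. Hence the Born distribution of $\Xi'$ is an encoding $\widetilde P$ of $P$, with $q_{c,\sigma}\le\pi_{c,\sigma}/(1-\kappa)$ pointwise.

\paragraph{The encoding is linked.}
A split of a block either splits some sub-block or puts two whole sub-blocks on opposite sides. Marginalize to that sub-block or to that pair. This maps product distributions to product distributions and cannot decrease classical fidelity. By Lemma~\ref{lem:gadget}(b) and (c), the mixture $\frac1{32}\sum_\sigma\pi_{c,\sigma}$ therefore has fidelity at most $\beta$ with every product distribution across the split.

For $\bar q_c$ the corresponding bound is $\beta/(1-\kappa)$. For large $L$ the encoding is thus $\lambda$-linked with $\lambda=(1+\beta)/2$, independently of the basis.

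\paragraph{The memory bound.}
Suppose that a model, in any ordering, has $F_{\rm cl}\ge1/n$ with $\Xi_L$. Taking entrywise absolute values does not increase the distance in Eq.~\eqref{eq:close}. For large $L$, the classical fidelity of the model with $\widetilde P$ is therefore at least $(n^{-1/2}-L^{-2})^2\ge1/(4n)$. Also $2^{1-L/4}\le1/(8n)$. Proposition~\ref{prop:main} and Eq.~\eqref{eq:onecut} now give
\begin{equation}
Q\ge\min\Big\{\frac{L^2}{36}\log\frac1\lambda-6L-\log(4n),\ \ \frac{L^2}{36}-1-(L+1)\log(8n)\Big\}=\Omega(L^2).
\end{equation}
Since $n=\Theta(L^2\log L)$, this proves the second part. \qed

\end{document}
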